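\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\catq}{\mathcal{D}^{q}}
\newcommand{\catInt}{\mathcal{D}^{q,\mathrm{int}}}
\newcommand{\catb}{\mathcal{B}}
\newcommand{\gloo}{\mathfrak{gl}(1\vert 1)}
\newcommand{\psl}{\mathfrak{psl}(1\vert 1)}
\newcommand{\Uq}{U_q^E(\gloo)}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Zt}{\mathsf{Z}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\TQFT}{\mathcal{Z}}
\newcommand{\state}{\mathsf{V}}
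\newcommand{\stateP}{\mathsf{V}^{\mathrm{proj}}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NP}{\mathcal{N}^{\mathrm{proj}}}
\newcommand{\CGP}{\mathrm{CGP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[State spaces of $U_q(\gloo)$ theories]{State spaces of arbitrary decorated surfaces in the $U_q(\gloo)$ topological quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the state space of every decorated surface in the three dimensional non-semisimple topological quantum field theories which Geer and Young constructed from $\gloo$. The genus, the cohomology class and the colors of the marked points are unrestricted. For an unmarked surface of genus $g$ with non-generic class, the state space is a sum of exterior powers of twisted homology groups and one copy of the primitive part of $\bigwedge^g H_1$, whose dimension is the Catalan number $C_{g+1}$. We identify the mapping class group action up to a scalar on each summand. We also prove that the state spaces attached to any relative modular category are finite dimensional, without additional hypotheses.
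\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper completes the calculation of the state spaces of the topological quantum field theories (TQFTs) that Geer and Young \cite{GY} attached to the unrolled quantum group $\Uq$. We first explain what was known and where the difficulty lies.

\subsection*{Background and motivation}

Costantino, Geer and Patureau-Mirand \cite{CGP} obtained invariants of $3$-manifolds, equipped with a ribbon graph and a cohomology class, from ribbon categories which are only generically semisimple. For unrolled quantum $\mathfrak{sl}(2)$ these invariants were extended to a TQFT in \cite{BCGP}, and De Renzi \cite{DR} constructed a TQFT $\TQFT_{\cat}$ for every relative modular category $\cat$. Its state spaces come from a universal construction, in which the span of all manifolds bounding a surface is divided by the kernel of a pairing. This definition gives no direct access to their dimensions.

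Geer and Young proved that the state spaces are finite dimensional under three further conditions on $\cat$, called TQFT finiteness \cite[Theorem 1]{GY}. They put relative modular structures on weight $\Uq$-modules and proposed the resulting TQFTs as models of $\psl$ and $U(1\vert 1)$ Chern--Simons theory. For unmarked surfaces they computed the state spaces in two situations: a generic cohomology class in any positive genus \cite[Theorem 4]{GY}, and a non-generic class in genus one, where they also found the mapping class group action \cite[Theorem 5]{GY}. Garner, Geer and Young \cite{GGY} later extended the construction to abelian Gaiotto--Witten theories and computed Euler characteristics by a Verlinde formula. For surfaces with projective colors, Manion \cite{Man} conjectured a description by exterior algebras.

In genus at least two, these descriptions concern \emph{admissible} surfaces, that is, those with a generic curve or a projective marked point. The same is true of the Hochschild homology description for $\mathfrak{sl}(2)$ in \cite{BCGP2}. This excludes the unmarked surface with zero cohomology class, on which the whole mapping class group acts. The difficulty is that a cobordism from a non-admissible surface to the empty set need not contain a projective edge. In such a cobordism surgery cannot be traded for skein theory, so the pairing has to be controlled on all $3$-manifolds and all graphs at once. The TQFTs of \cite{DGGPR}, built from finite modular categories, use a larger class of graphs and do not meet this problem.

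\subsection*{Main results}

Section \ref{sec:prelim} treats arbitrary relative modular categories. We show that the hypothesis of \cite[Theorem 1]{GY} can be dropped.

\begin{thm}[{Theorem \ref{thm:finDim} and Corollary \ref{cor:torus}}]
Let $\cat$ be a relative modular category. Then $\TQFT_{\cat}(\CS)$ is finite dimensional for every decorated surface $\CS$. If $\cat$ is locally finite abelian and $\CS$ is an unmarked torus, then $\TQFT_{\cat}(\CS)$ is concentrated in degree zero.
\end{thm}

For unrolled quantum $\mathfrak{sl}(2)$, the second statement was anticipated in \cite[\S 3.3]{GY}, where it is contrasted with \cite[Conjecture 6.4]{BCGP}.

From Section \ref{sec:algebra} on, $\cat$ is a category of weight $\Uq$-modules with one of the relative modular structures listed in Section \ref{sec:structures}. Each has a \emph{level} $r$. The structures defined for arbitrary $q$ have $r=1$, and those at roots of unity realize every $r\geq 2$. For $d\in r\Z$, let $k(d)$ be the degree corresponding to the one dimensional module of weight $(0,d)$ and parity $d$. Write $C_n=\frac{1}{n+1}\binom{2n}{n}$.

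\begin{thm}[{Corollary \ref{cor:unmarked}}]\label{thm:introUnmarked}
Let $\CS$ be a connected unmarked surface of genus $g\geq 1$ with non-generic cohomology class. Then $\TQFT_{\cat}(\CS)$ is supported in the degrees $k(d)$, $d\in r\Z$, and
\[
\dim \TQFT_{\cat,k(d)}(\CS)=(r^{2g}-1)\binom{2g-2}{g-1+d}+\delta_{d,0}\,C_{g+1}.
\]
\end{thm}

For $g=1$ this is the dimension $r^2+1$ found in \cite{GY}. For $r=1$ the total dimensions are $2,5,14,42,\dots$, compared with $4^{g-1}$ for a generic class. Thus, from genus three on, the dimension at $r=1$ drops at the non-generic classes.

Theorem \ref{thm:introUnmarked} is a special case of a formula for all connected surfaces, which by monoidality determines all state spaces. Let $W$ be the tensor product of the colors of the marked points. Let $W_k$ be the component in the principal block of $W\otimes\sigma(k)$, where $\sigma(k)$ is the invertible object labeled by the degree $k$. It is a graded module over the exterior algebra on the odd generators $X$ and $Y$. In Section \ref{sec:traces} we define, as dimensions of explicit subspaces, integers $a_d$, $p_d$ and $n_d$ attached to such a module. Set
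\[
c_{g,d}=\binom{2g}{g+|d|}-\binom{2g}{g+|d|+2}.
\]

\begin{thm}[{Theorem \ref{thm:main}}]\label{thm:introMain}
Let $\CS$ be any connected decorated surface, of genus $g$. If its cohomology class is generic outside a disk containing the marked points, then
\[
\dim\TQFT_{\cat,k}(\CS)=r^{2g}\sum_d\binom{2g-2}{g-1+d}a_d(W_k).
\]
Otherwise, with the first term omitted when $g=0$,
\[
\dim\TQFT_{\cat,k}(\CS)=(r^{2g}-1)\sum_d\binom{2g-2}{g-1+d}a_d(W_k)+\sum_d\binom{2g}{g+d}p_d(W_k)+\delta_{k,0}\sum_d c_{g,d}\,n_d(W_0).
\]
\end{thm}

To prove this, in Section \ref{sec:stateSpaces} we split the state space into $r^{2g}$ sectors, indexed by characters $\rho$ of the first homology of the underlying surface $\Sigma$. The main work concerns the sector $\rho=1$. There we express the functional defined by an arbitrary $3$-manifold through a fermionic Gaussian integral. The integral is $SL_2$-invariant, and we determine exactly how a ribbon graph can break this symmetry.

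In Section \ref{sec:MCG} we turn to mapping class groups. Let $\Prim(\Sigma)$ be the kernel of the contraction $\bigwedge^gH_1(\Sigma;\C)\to\bigwedge^{g-2}H_1(\Sigma;\C)$ with the intersection form.

\begin{thm}[{Theorems \ref{thm:MCGuntwisted} and \ref{thm:MCGtwisted}}]
Let $\CS$ be a connected unmarked surface of genus $g\geq1$ with arbitrary cohomology class. The sector $\rho=1$, present exactly when the class is non-generic, is isomorphic to $\Prim(\Sigma)$. In degree $k(d)$, a sector $\rho\neq1$ is isomorphic to $\bigwedge^{g-1+d}H_1(\Sigma;\C_\rho)$. Mapping classes act by the maps they induce on homology, up to one scalar for each sector.
\end{thm}

We do not compute these scalars. For the zero class, the sectors $\rho\neq1$ are exterior powers of the Prym representations studied by Looijenga \cite{Loo}. Section \ref{sec:physics} compares the results with Chern--Simons theory.

Several ingredients have antecedents. Dualizability of admissible surfaces underlies the Verlinde formula of \cite{BCGP}. The $SL_2$-symmetry was found by Kerler \cite{Ker} in the Hennings theory of an exterior algebra, which he identified with the Frohman--Nicas theory \cite{FN}; the space $\Prim(\Sigma)$ is one of its Lefschetz components. Our treatment of non-generic surgery components follows the comparison with Hennings invariants in \cite{DGP} and the chromatic maps of \cite{CGPV}. The operators of Section \ref{sec:MCGtwisted} are topological counterparts of the fermionic modes in \cite{Mik,AGPS}.

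\section{Preliminary material}\label{sec:prelim}

We use the conventions of \cite[\S 1]{GY}. Numbered references to \cite{GY} are to its arXiv version of October 2022.

\subsection{Relative modular categories and their TQFTs}

Let $\cat$ be a modular $\Gr$-category relative to $(\Zt,\XX)$. Thus $\cat$ is a $\Gr$-graded ribbon category with an m-trace $\mt$ on its projective objects and modified dimension $\qd$. It has invertible objects $\sigma(k)\in\cat_0$, $k\in\Zt$, with trivial twist. These act freely on simple objects, and their double braiding with $\cat_\alpha$ is a scalar $\psi(\alpha,k)$.

Degrees outside the small subset $\XX$ are \emph{generic}. For generic $\alpha$, the category $\cat_\alpha$ is semisimple with finitely many $\Zt$-orbits of simple objects. These simple objects $U$ are projective, and $\ev:U\otimes U^*\to\unit$ is an epimorphism. The Kirby color is $\Omega_\alpha=\sum\qd(U)U$, summed over representatives of the orbits. Relative modularity says the following. If $U_1,U_2$ are simple of the same generic degree, then encircling $U_1\otimes U_2^*$ by a Kirby color gives zero when $U_1$ and $U_2$ lie in different orbits, and gives $\D^2\qd(U_1)^{-1}\coev\circ\ev$ when $U_1=U_2$. Here $\D$ is a fixed non-zero scalar.

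A decorated cobordism carries a colored ribbon graph $T$, a compatible $\Gr$-valued cohomology class $\omega$ on the complement of $T$, and a signature defect. Each component which misses the incoming boundary must contain a projective edge or a curve of generic class. We call cobordisms $\emptyset\to\CS$ \emph{vectors} and cobordisms $\CS\to\emptyset$ \emph{covectors} of $\CS$. They pair by $\langle w,v\rangle=\CGP(w\circ v)$, and $\state(\CS)$ is the span of the vectors modulo the annihilator of all covectors. Fix, for the whole paper, a simple object $V$ of generic degree. Let $\hS_k$ be the sphere with three points colored by $V$, $V^*$ and $\sigma(k)$. Then
\[
\TQFT(\CS)=\bigoplus_{k\in\Zt}\TQFT_k(\CS),\qquad \TQFT_k(\CS)=\state(\CS\sqcup\hS_k),
\]
defines a symmetric monoidal functor, independent of $V$ up to isomorphism \cite[Theorem 6.2]{DR}, \cite[\S 1.5]{GY}.

A connected vector or covector is \emph{projective} if some edge has a projective color. Let $\stateP(\CS)$ be the quotient of $\state(\CS)$ by the annihilator of the projective covectors. We use the following properties; see \cite[Chapters 3--4]{DR}, \cite[\S 4]{BCGP} and, for (P4), \cite[Lemma 1.13 and Proposition 1.18]{GY}.
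\begin{enumerate}[label=(P\arabic*)]
\item Let a closed connected manifold with a projective edge be given by surgery on a link $L\subset S^3$ with $s$ components, all of whose meridians have generic class. Its invariant is $\D^{-1-s}\delta^nF'(L\cup T)$. Here $\delta$ is a fixed non-zero scalar, $n$ is the signature defect minus the signature of $L$, and $L$ carries Kirby colors. The number $F'$ is obtained by cutting any projective edge and taking the m-trace of the Reshetikhin--Turaev evaluation.
\item $\CGP$ respects skein relations in a ball, provided a projective edge of the same component meets the complement of the ball.
\item A $\sigma(k)$-colored knot $\gamma$ contributes the factor $\qdim\sigma(k)\cdot\psi(\omega(\gamma),k)$.
\item If $M$ is any connected manifold bounded by $\CS$, the projective vectors with underlying manifold $M$ span $\state(\CS)$. Moreover, $\TQFT_0(\CS)\simeq\state(\CS)$.
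\end{enumerate}
A projective covector is a vector of the oppositely oriented surface, so (P4) applies to projective covectors too. Identities between covectors are understood as identities of functionals on $\state(\CS)$. They can be tested on projective vectors, so (P2) may be used in any covector.

For connected $\CS$, fix an unmarked disk $D$ around the base point. If $W_1\otimes\dots\otimes W_n\in\cat_0$, write $\CS(W_1,\dots,W_n)$ for $\CS$ with points of these colors added in $D$. Cylinders containing a coupon make $W\mapsto\state(\CS(W))$ a linear functor, and identify $\state(\CS(W_1,\dots,W_n))$ with $\state(\CS(W_1\otimes\dots\otimes W_n))$. The same holds for $\stateP$ and $\TQFT$.

\subsection{Fingers and spheres}

Suppose that $\ev:U\otimes U^*\to\unit$ is an epimorphism and that an edge has projective color $U'$. Then $\Id_{U'}\otimes\ev$ has a section. Inserting this section, followed by $\ev$, does not change the invariant. The result is a doubled $U$-colored edge whose tip can be dragged anywhere in the manifold. We call it a \emph{$U$-finger}; this is the projective stabilization of \cite[Chapter 3]{DR}. Sliding the tip over a surgery component is an isotopy. It produces a $U$-colored strand parallel to that component and subtracts $\deg U$ from the class of its meridian.

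\begin{lemma}\label{lem:sphere}
Let a surgery presentation of a closed manifold $\mathcal M$ contain a $0$-framed unknot $O$, with suitably oriented meridian $\mu$. Suppose the disk of $O$ meets the rest of the presentation in three strands of the graph, colored by $U_1$, $U_2^*$ and $\sigma(k)$, where $U_1,U_2$ are simple of the same generic degree. If $U_1$ and $U_2$ lie in different $\Zt$-orbits, then $\CGP(\mathcal M)=0$. If $U_1=U_2$, then
\[
\CGP(\mathcal M)=\D\,\qd(U_1)^{-1}\psi(\omega(\mu),k)\,\CGP(\mathcal M'),
\]
where $\mathcal M'$ is obtained by erasing $O$ and replacing the first two strands by a cap and a cup.
\end{lemma}

\begin{proof}
Since $\XX$ is small, there is a generic simple $U$ such that sliding one $U$-finger over each surgery component makes all meridians generic. Now use (P1). Unlinking the $\sigma(k)$-strand from $O$ and from the $U$-strand parallel to $O$ gives the factor $\psi(\omega(\mu),k)$. Apply relative modularity to $O$. This gives zero in the first case. In the second case the $U$-strand no longer encircles anything and can be retracted, which leaves a presentation of $\mathcal M'$ to which (P1) applies. It has one component fewer and the same signature.
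\end{proof}

\subsection{Finite dimensionality of TQFT state spaces}

\begin{theorem}\label{thm:finDim}
For every relative modular category and every decorated surface $\CS$, the space $\TQFT(\CS)$ is finite dimensional.
\end{theorem}

\begin{proof}
By monoidality we may assume that $\CS$ is connected. Let $\CS^+=\CS(V\otimes V^*)$. The cylinder on $\CS^+$ has a projective edge, so it is allowed as a cobordism $\emptyset\to\CS^+\sqcup\overline{\CS^+}$. Together with the opposite cylinder, it makes $\CS^+$ dualizable. Hence $\TQFT(\CS^+)$ is a dualizable graded vector space, and so has finite total dimension.

The cylinder with coupon $\ev$ defines a map $\TQFT(\CS^+)\to\TQFT(\CS)$. By (P4), $\TQFT_k(\CS)$ is spanned by connected projective vectors of $\CS\sqcup\hS_k$. In such a vector, create a $V$-finger and drag its tip into a collar of $\CS$. This exhibits the vector as an element of the image, so the map is surjective.
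\end{proof}

\subsection{Summands of non-zero degree}

\begin{proposition}\label{prop:degree}
If $\CS$ is connected and $k\neq0$, then $\TQFT_k(\CS)\simeq\stateP(\CS(\sigma(k)))$. The isomorphism commutes with decorated mapping cylinders which are trivial over $D$.
\end{proposition}

\begin{proof}
A covector of $\hS_k$ is projective, up to closed components, and so is a combination of graphs in a ball. These vanish because $\Hom(V\otimes V^*\otimes\sigma(k),\unit)=0$. Hence only connected covectors of $\CS\sqcup\hS_k$ matter. By (P4), the same holds for vectors.

Put $\CS'=\CS(V,V^*,\sigma(k))$. Attaching a $2$-handle along a circle around the three new points gives cobordisms $b_\alpha:\CS'\to\CS\sqcup\hS_k$, where $\alpha\in\Gr$ is the class of a fixed arc joining the two outgoing base points. Let $b'_\beta$ be the analogous cobordisms in the opposite direction. Cutting along an arc between the boundary components shows that every connected vector has the form $b_\alpha\circ v$, and every connected covector the form $w\circ b'_\beta$. The composite $b'_\beta\circ b_\alpha$ is the cylinder on $\CS'$ surgered along an unknot around the three strands. With suitable orientations, Lemma \ref{lem:sphere} gives
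\[
\langle w\circ b'_\beta,\,b_\alpha\circ v\rangle=\D\,\qd(V)^{-1}\psi(\alpha,k)\psi(\beta,k)\,\langle w\circ\coev,\,\ev\circ v\rangle ,
\]
where $\ev$ and $\coev$ denote cylinders which cap off the points $V,V^*$. By creating a $V$-finger, every projective vector of $\CS(\sigma(k))$ can be written as $\ev\circ v$, and every projective covector as $w\circ\coev$. Conversely, each $w\circ\coev$ is projective. Thus $b_\alpha\circ v\mapsto\psi(\alpha,k)\,\ev\circ v$ is a well-defined isomorphism. It only involves modifications over $D$.
\end{proof}

\begin{corollary}\label{cor:torus}
If $\cat$ is locally finite abelian and $\CS$ is an unmarked torus, then $\TQFT_k(\CS)=0$ for all $k\neq0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:degree} and (P4), it suffices to pair two complementary solid tori in $S^3$. Their cores have projective colors $U$ and $U'$, with $U'$ indecomposable, and carry coupons $\phi:U\to U\otimes\sigma(k)$ and $\phi':\sigma(k)\otimes U'\to U'$. The pairing is proportional to the m-trace of
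\[
c_{U',U}\circ c_{U,U'}\circ(\Id_U\otimes\phi')\circ(\phi\otimes\Id_{U'}).
\]
Since $\Zt$ acts freely on simple objects, the source and target of $\phi'$ have non-isomorphic simple tops. So $\phi'$ lands in the radical of $U'$. The displayed map therefore sends $U\otimes\mathrm{rad}^iU'$ into $U\otimes\mathrm{rad}^{i+1}U'$ for all $i$. Partial traces are additive along filtrations, so its partial trace over $U'$ vanishes.
\end{proof}

\section{Relative modular categories from $\Uq$}\label{sec:algebra}

\subsection{Weight modules}\label{sec:weight}

We recall facts from \cite[\S\S 2.2--2.5]{GY}. Let $q=e^\hbar\neq\pm1$ and $\kappa=q-q^{-1}$. The Hopf superalgebra $\Uq$ has even generators $E,G,K^{\pm1}$ and odd generators $X,Y$. The elements $E$ and $K$ are central, and
\[
[G,X]=X,\qquad [G,Y]=-Y,\qquad X^2=Y^2=0,\qquad XY+YX=\kappa^{-1}(K-K^{-1}).
\]
Let $\catq$ be the category of finite dimensional modules on which $E$ and $G$ are diagonalizable and $K=q^E$. Weights are written $\lambda=(\lambda_E,\lambda_G)$. Let $\catInt$ be the subcategory in which $G$ has integer eigenvalues. Both are ribbon, with pivot $K$. The braiding is the super flip composed with
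\[
(1+\kappa\,XK\otimes YK^{-1})\,q^{-E\otimes G-G\otimes E}.
\]
For $U$ projective, the pairing $\Hom(U',U)\times\Hom(U,U')\to\C$ given by $\mt_U$ is non-degenerate \cite[\S 5]{GKP}.

The \emph{principal block} $\catb$ consists of the modules on which $E=0$, the eigenvalues of $G$ are integers and the parity is $G$ modulo $2$. Equivalently, these are the $\Z$-graded modules $U=\bigoplus_dU[d]$ over the exterior algebra $\Lambda$ on $X$ and $Y$, with $\deg X=1$ and $\deg Y=-1$. On $\catb$, tensor products and dualities are those of super vector spaces, and the braiding is the super flip composed with $\exp(\kappa\,X\otimes Y)$. Every module $W$ has a canonical direct summand $W^\flat\in\catb$ whose complement has no composition factor in $\catb$. We use the modules
\[
P=\Lambda,\qquad R_+=\Lambda/(Y),\qquad R_-=\Lambda/(X)
\]
of $\catb$, and write $\ve_d\in\catb$ for the one dimensional module in $\Z$-degree $d$. The module $P$ is the projective cover of $\unit$.

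Let $U$ be indecomposable, so that $K$ acts on it by a scalar. If $K^2\neq1$, we call $U$ \emph{typical}. It is then a two dimensional simple projective module with $\qdim U=0$ and $U\otimes U^*\simeq P$. If $K^2=1$, then $U$ is the tensor product of an object of $\catb$ and a one dimensional module. Two projective indecomposables on which $K^2$ acts by the same scalar differ by a one dimensional tensor factor. One dimensional modules have trivial double braiding with $\catb$.

Finally, let $\ve$ be the \emph{even} one dimensional module of weight $(0,1)$. Its quantum dimension, twist and self-braiding equal $1$. Its double braiding with any module is $K^{-2}$.

\subsection{Relative modular structures}\label{sec:structures}

We grade $\cat$ by weights modulo a subgroup $\Gamma_0\subset\C^2$. The objects $\sigma(k)$ are the one dimensional modules, of both parities, with weights in a subgroup $\Gamma_{\Zt}\subset\Gamma_0$.
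\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & \cat & r & \hbar & \Gamma_0 & \Gamma_{\Zt}\\ \hline
\text{(i)} & \catq & 1 & \text{any} & 0\times\C & \Gamma_0\\
\text{(ii)} & \catInt & 1 & \text{any} & \frac{2\pi\sqrt{-1}}{\hbar}\Z\times\Z & \Gamma_0\\
\text{(iii)} & \catq,\ \catInt & \text{odd},\ \geq3 & \frac{2\pi\sqrt{-1}}{r} & \Z^2 & r\Z^2\\
\text{(iv)} & \catq & \text{even} & \frac{\pi\sqrt{-1}}{r} & \langle(0,1),(1,-\frac1{2r})\rangle & \langle(0,r),(r,\frac12)\rangle
\end{array}
\]
In each case $K^{-2r}$ acts on $\cat_\alpha$ by a scalar $\chi(\alpha)$, and we take $\XX=\ker\chi$. The following properties can be read off from the table.
\begin{enumerate}[label=(L\arabic*)]
\item $\ve^j\in\sigma(\Zt)$ if and only if $r$ divides $j$.
\item Every one dimensional module in $\cat_0$ has the form $\ve^j\otimes\sigma(k)$.
\item If $t^r=\chi(\alpha)$, then $\cat_\alpha$ contains a simple module on which $K^{-2}=t$.
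\end{enumerate}
In particular, every non-generic degree contains a one dimensional module.

Cases (i)--(iii) are the structures of \cite[Theorems 2.16, 2.20, 2.23 and 2.25]{GY}; compare \cite{GGY} for more general lattices. We repeat the verification from \cite{GY} in a form that includes (iv).

\begin{lemma}\label{lem:modular}
Each of these structures is relative modular, with $\D^2=-r^2$.
\end{lemma}

\begin{proof}
A one dimensional module of weight $\lambda$ has twist $q^{\lambda_E-2\lambda_E\lambda_G}$. Its double braiding with a vector of weight $\mu$ is $q^{-2(\lambda_E\mu_G+\lambda_G\mu_E)}$. Both equal $1$ for $\lambda\in\Gamma_{\Zt}$ and $\mu\in\Gamma_0$. For generic $\alpha$, all indecomposables in $\cat_\alpha$ are typical. By (L1)--(L3), their orbits are represented by the modules $U_t\otimes\ve^i$, where $t^r=\chi(\alpha)$, $0\leq i<r$ and $K^{-2}=t$ on $U_t$. This gives pre-modularity.

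Encircle $U_1\otimes U_2^*$ by $\Omega_\alpha$. The sum over $i$ vanishes unless $K^2=1$ on $U_1\otimes U_2^*$, in which case this module is $P\otimes\ve^j\otimes\sigma(k)$. By \cite[Lemma 2.10]{GY}, the result is then $-r\kappa\,\psi(\alpha,k)\sum_tt^j\,XY$. This vanishes unless $r$ divides $j$, that is, unless $U_1$ and $U_2$ lie in the same orbit. For $U_1=U_2$ it equals $-r^2\qd(U_1)^{-1}\coev\circ\ev$, by \cite[Lemma 2.12]{GY}.
\end{proof}

\begin{remark}
We have made two adjustments to \cite[\S 2.7]{GY}. For $\catq$ in case (iii), the set $\XX$ must contain every degree with $E$-component $0$ or $\frac12$, since these all contain one dimensional modules. Case (iv) replaces the choice $\Gamma_0=2\Z\times\Z$, $\Gamma_{\Zt}=2r\Z\times r\Z$. For that choice $\ve^{r/2}$ is transparent in $\cat_0$ but is not in $\sigma(\Zt)$, and the sum above does not vanish for $j=r/2$.
\end{remark}

\subsection{Traces in the principal block}\label{sec:traces}

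Let $\Lambda_n=\Lambda^{\otimes n}$ be the exterior algebra on $X_1,Y_1,\dots,X_n,Y_n$. The group $SL_2$ acts on the span of $X$ and $Y$, and hence on $\Lambda_n$, with weight spaces $\Lambda_n[d]$. Let $\Lambda_n^{\mathrm{ext}}[d]$ consist of the highest weight vectors in $\Lambda_n[d]$ if $d\geq0$, and of the lowest weight vectors if $d\leq0$. Since $\Lambda_g$ has character $t^{-g}(1+t)^{2g}$,
\[
\dim\Lambda_g[d]=\binom{2g}{g+d},\qquad\dim\Lambda_g^{\mathrm{ext}}[d]=c_{g,d}.
\]
For a symmetric $n\times n$ matrix $B$, put
\[
\Theta_B=\exp\Big(\kappa\sum_{i,j}B_{ij}X_iY_j\Big)\in\Lambda_n .
\]
This is $SL_2$-invariant, because $X_iY_j+X_jY_i=X_iY_j-Y_iX_j$. So is the functional $\int:\Lambda_n\to\C$ which takes the coefficient of $X_1Y_1\cdots X_nY_n$.

Let $W\in\catb$. Taking kernels and images in $W^*$, define $J_d(W)$ to be the part of $\Z$-degree $-d$ of
\[
Y(\ker X)\ \text{ if }d>0,\qquad \ker X\cap\ker Y\ \text{ if }d=0,\qquad X(\ker Y)\ \text{ if }d<0.
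\]
Its elements are invariant, that is, killed by $X$ and $Y$, and it contains $XYW^*[-d]$. Set
\[
a_d(W)=\dim W[d],\qquad p_d(W)=\dim XYW[d],\qquad n_d(W)=\dim J_d(W)-p_d(W).
\]
Thus $p_d(W)$ is the multiplicity of $P\otimes\ve_d$ as a summand of $W$. Define subspaces of $\Lambda_g\otimes W^*$ by
\[
\NP_g(W)=\bigoplus_d\Lambda_g[d]\otimes XYW^*[-d],\qquad
\N_g(W)=\NP_g(W)+\bigoplus_d\Lambda_g^{\mathrm{ext}}[d]\otimes J_d(W).
\]
Their dimensions are
\begin{equation}\label{eq:dimN}
\dim\NP_g(W)=\sum_d\binom{2g}{g+d}p_d(W),\qquad
\dim\N_g(W)=\dim\NP_g(W)+\sum_dc_{g,d}\,n_d(W).
\end{equation}

Given $V_1,\dots,V_n\in\catb$, let $\mathcal E=\End_\C(V_1\otimes\dots\otimes V_n)\in\catb$. The generators $X$ and $Y$ act on $\mathcal E$ by super commutators with $\sum X_i$ and $\sum Y_i$, and so by derivations. The algebra $\Lambda_n$ maps to the invariants of $\mathcal E$. A morphism $\tau:\mathcal E\to W^*$ in $\catb$ therefore induces a map from $\Lambda_n$ to the invariants of $W^*$, also denoted by $\tau$.

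\begin{lemma}\label{lem:trace}
Let $h\in\Lambda_n$ be a monomial. If $h$ contains some $X_i$, then $\tau(h)\in X(\ker Y)$. If it contains some $Y_j$, then $\tau(h)\in Y(\ker X)$. If it contains both, then $\tau(h)\in XYW^*$.
\end{lemma}

\begin{proof}
Every $U\in\catb$ has a linear endomorphism $N$ of $\Z$-degree zero with $[N,X]=X$ and $[N,Y]=Y$. Indeed, $\Lambda$ is self-injective, so $U$ is the sum of a free module and a module killed by $XY$. On the former, let $N$ be the polynomial degree. On the latter, let $N$ be $1$ on the radical and $0$ on a graded complement.

Let $N_i^\pm\in\mathcal E$ act on $V_i$ by $-\frac12(N\pm G)$. Then
\[
X\cdot N_i^+=X_i,\qquad Y\cdot N_i^+=0,\qquad X\cdot N_i^-=0,\qquad Y\cdot N_i^-=Y_i.
\]
For $h'\in\Lambda_n$, it follows that $X_ih'=X\cdot(N_i^+h')$, where $N_i^+h'$ is killed by $Y$. The same holds with $X$ and $Y$ exchanged, and $X_iY_jh'=XY\cdot(N_i^+N_j^-h')$. Now apply $\tau$.
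\end{proof}

\begin{lemma}\label{lem:upper}
If $\Theta\in\Lambda_g\otimes\Lambda_n$ is $SL_2$-invariant, then $(\Id\otimes\tau)\Theta\in\N_g(W)$.
\end{lemma}

\begin{proof}
Decompose both factors into irreducible representations, compatibly with polynomial degree. We may assume that $\Theta\in S\otimes S'$, where $S$ and $S'$ are irreducible with the same highest weight $j$. Write $\Theta=\sum_{|d|\leq j}s_d\otimes s'_{-d}$ in terms of weight vectors.

If $|d|=j$, then $s_d\in\Lambda_g^{\mathrm{ext}}[d]$. Each monomial of $s'_{-d}$ contains some $Y_i$ if $d>0$ and some $X_i$ if $d<0$. Hence $\tau(s'_{-d})\in J_d(W)$ by Lemma \ref{lem:trace}. If $|d|<j$, then each monomial of $s'_{-d}$ contains both kinds of generator, because its polynomial degree is at least $j$. Hence $\tau(s'_{-d})\in XYW^*$.
\end{proof}

For the converse, take $n=g+1$ and let all the $V_i$ equal one module $R\in\{\unit,R_+,R_-,P\}$. Denote the generators of $\Lambda_{g+1}$ by $X_i',Y_i'$. For a symmetric integer $g\times g$ matrix $B$, put
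\[
\eta(B,\tau)=\Theta_B\cdot(\Id\otimes\tau)\exp\Big(\kappa\sum_{i=1}^g(X_iY_i'+X_i'Y_i)\Big).
\]

\begin{lemma}\label{lem:lower}
The elements $\eta(B,\tau)$ span $\N_g(W)$. Those with $R=P$ span $\NP_g(W)$.
\end{lemma}

\begin{proof}
They lie in $\N_g(W)$ by Lemma \ref{lem:upper}. The exponential equals $\sum_{I,J}\pm\kappa^{|I|+|J|}X_IY_J\otimes Y'_IX'_J$, where $I$ and $J$ run over subsets of $\{1,\dots,g\}$.

Let $R=P$. Then $\mathcal E$ is free, and the monomials $Y'_IX'_J$ are linearly independent in its socle $XY\mathcal E$. So they are the images under $XY$ of part of a homogeneous free basis. It follows that the $\tau(Y_I'X_J')$ lie in $XYW^*$ and can be chosen arbitrarily there, subject to their $\Z$-degrees. This proves the second statement.

Let $R=R_-$. Then the $X_i'$ act by zero and $\mathcal E$ is free over $\Lambda/(X)$. The same argument shows that the $\tau(Y_I')$ are arbitrary elements of $Y(\ker X)$ of $\Z$-degree $-|I|$. So we obtain $\Theta_BX_I\otimes f$ whenever $|I|=d>0$ and $f\in J_d(W)$. The choice $R=\unit$ gives the same for $d=0$.

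Integer matrices are Zariski dense, so the $\Theta_B$ span the algebra generated by the $X_iY_j+X_jY_i$. By the first fundamental theorem for $SL_2$, the highest weight vectors of weight $d$ in a tensor power of $\C^2$ are spanned by the products of $d$ copies of $X$ with copies of $X\otimes Y-Y\otimes X$, in all positions. Since $\Lambda_g$ is a quotient of a sum of tensor powers, the $\Theta_BX_I$ with $|I|=d$ span $\Lambda_g^{\mathrm{ext}}[d]$. The case $d<0$ follows in the same way from $R=R_+$.
\end{proof}

\section{State spaces of decorated surfaces}\label{sec:stateSpaces}

From now on, $\CS=(\Sigma,\omega)$ is a connected unmarked surface of genus $g$. Its class is generic precisely when $\chi\circ\omega\neq1$. Every connected decorated surface has the form $\CS(W_1,\dots,W_n)$: choose $D$ to contain the marked points, whose degrees sum to zero. It therefore suffices to study $\CS(W)$ for $W\in\cat_0$.

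\subsection{Decomposition into sectors}

A \emph{bouquet} is a ribbon graph consisting of one coupon, an edge from the coupon to the marked point, and some loops. Let $H$ be a handlebody bounded by $\Sigma$, with a system of meridians $m_1,\dots,m_g$. Identify $H$ with a thickened planar bouquet with nested loops $e_1,\dots,e_g$, so that $m_i$ is the oriented meridian of $e_i$. Let $l_i\subset\Sigma$ be the curve parallel to $e_i$, and let $e_0$ be a further small contractible loop at the coupon.

\begin{lemma}\label{lem:bouquet}
The space $\state(\CS(W))$ is spanned by bouquets in $H$ in which $e_0$ has color $P$ and each $e_i$, $i\geq1$, has a projective indecomposable color $U_i$. Replacing $W$ by $W^\flat$ changes neither $\state(\CS(W))$ nor $\stateP(\CS(W))$.
\end{lemma}

\begin{proof}
Start with a projective graph in $H$. Push part of a projective edge through each meridian disk, and create a $P$-finger. Fuse the strands through each disk into one. Evaluate the rest of the graph, except for the tip of the finger, into a single coupon. Finally, decompose the colors of the loops into indecomposables. Since $U_i^*\otimes U_i\in\catb$, the coupon factors through $W^\flat$.
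\end{proof}

Until Section \ref{sec:dim} we assume that $W\in\catb$. For a knot $\gamma$ disjoint from the graph of a vector or covector, let $\A_\gamma^j$ be the operation of adding $\gamma$ with color $\ve^j$. If $\gamma$ encircles a group of strands, then $\A_\gamma$ inserts $K^{-2}$ on them.

\begin{lemma}\label{lem:loops}
We have $\A_\gamma^r=\chi(\omega(\gamma))$. Adding $\gamma$ with color $P$ has the same effect as $2-\A_\gamma-\A_\gamma^{-1}$.
\end{lemma}

\begin{proof}
The first statement is (P3). For the second, use fingers to put a closed manifold containing $\gamma$ in the situation of (P1), and cut a projective edge other than $\gamma$. The knot $\gamma$ contributes the partial trace, over its color, of a map natural in that color. So the invariant is additive on short exact sequences of colors. The composition factors of $P$ are $\unit,\unit,\ve_1,\ve_{-1}$. The last two are odd copies of $\ve^{\pm1}$, which accounts for the signs.
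\end{proof}

An $\ve$-colored link in $\Sigma\times[0,1]$ can pass through the $W$-colored strand. Its effect is unchanged by crossing changes, framing changes, band sums and removal of unknots, and so depends only on its homology class. Thus the $\A_\gamma$ define an action of $H_1(\Sigma;\Z)$. By Lemma \ref{lem:loops} it is diagonalizable:
\[
\state(\CS(W))=\bigoplus_{\rho^r=\chi\circ\omega}\state(\CS(W))_\rho .
\]
Here $\rho$ runs over $r^{2g}$ characters of $H_1(\Sigma;\Z)$. We call the summands \emph{sectors} and write $\Pi_\rho$ for the projections. The space $\stateP(\CS(W))$ decomposes in the same way. The \emph{untwisted} sector $\rho=1$ occurs if and only if $\omega$ is non-generic.

\begin{lemma}\label{lem:sectorSpan}
Fix projective indecomposables $U_i$ of degree $\omega(m_i)$ on which $K^{-2}=\rho(m_i)$, as is possible by (L3). The sector $\rho$ is spanned by the projections of the bouquets with these colors.
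\end{lemma}

\begin{proof}
A bouquet with colors $U_i'$ is an eigenvector of each $\A_{m_i}$. It is killed by $\Pi_\rho$ unless $K^{-2}=\rho(m_i)$ on $U'_i$ for all $i$. In that case $U_i'\simeq U_i\otimes\ve^{j_i}\otimes\sigma(k_i)$ by (L2). The invertible factors can be split off as knots parallel to $l_i$. After applying $\Pi_\rho$, these knots contribute scalars.
\end{proof}

\subsection{The twisted sectors}

\begin{proposition}\label{prop:twisted}
For $\rho\neq1$ there are isomorphisms, natural in $W\in\catb$,
\[
\Hom(P^{\otimes g},W)\simeq\state(\CS(W))_\rho\simeq\stateP(\CS(W))_\rho .
\]
These spaces have dimension $\sum_d\binom{2g-2}{g-1+d}a_d(W)$.
\end{proposition}

\begin{proof}
Choose $H$ so that $\rho(m_1)\neq1$. After sliding the other meridians over $m_1$ where necessary, we have $\rho(m_i)\neq1$ for all $i$. The modules $U_i$ of Lemma \ref{lem:sectorSpan} are then typical. Put $U=U_1\otimes\dots\otimes U_g$ and absorb $e_0$ into the coupon. We obtain bouquets $v_\phi$, indexed by
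\[
\phi\in\Hom(U,U\otimes W)\simeq\Hom(P^{\otimes g},W),
\]
whose projections span the sector. It remains to show that projective covectors detect $\phi$.

Let $w_{\phi'}$ be the mirror image bouquet in the mirror image of $H$, with a coupon $\phi':U\otimes W\to U$. We have
\[
\Pi_\rho v_\phi=r^{-g}\sum_{0\leq j_i<r}\ \prod_{i=1}^g\rho(l_i)^{-j_i}\A_{l_i}^{j_i}\,v_\phi .
\]
The double of $H$ is surgery on a $0$-framed unlink. In the term indexed by $(j_i)$, its $i$th component encircles
\[
U_i\otimes\ve^{j_i}\otimes U_i^*\simeq P\otimes\ve^{j_i}\simeq(V\otimes\ve^{j_i})\otimes V^*.
\]
Insert this isomorphism and its inverse on the two sides of the component, and apply Lemma \ref{lem:sphere}. By (L1), only the term with all $j_i=0$ survives. Since $\Hom(P,\unit)$ and $\Hom(\unit,P)$ are one dimensional, the caps and cups of $V$ correspond to non-zero multiples of those of $U_i$. These join each leg of $\phi$ to the matching leg of $\phi'$. Therefore $\langle w_{\phi'},\Pi_\rho v_\phi\rangle$ is a fixed non-zero multiple of $\mt_U(\phi'\circ\phi)$, which is a non-degenerate pairing.

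Finally, a comparison of characters shows that $P^{\otimes g}$ is the sum of $\binom{2g-2}{g-1+d}$ copies of $P\otimes\ve_d$ for each $d$, and $\Hom(P\otimes\ve_d,W)=W[d]$.
\end{proof}

\subsection{The untwisted sector}\label{sec:untwisted}

Assume that $\omega$ is non-generic. Choose one dimensional modules $\xi_i$ of degree $\omega(m_i)$, and put $U=P^{\otimes(g+1)}$. For $\phi:U\to U\otimes W$, let $v_\phi$ be the bouquet in $H$ with coupon $\phi$ and loops $e_0,\dots,e_g$ colored by $P$, together with a $\xi_i$-colored knot parallel to each $l_i$. The vectors $\Pi_1v_\phi$ span the untwisted sector, by Lemma \ref{lem:sectorSpan}. By non-degeneracy of the m-trace, each covector $w$ determines a unique $\eta_w\in\Hom(U\otimes W,U)$ such that
\[
\langle w,\Pi_1v_\phi\rangle=\mt_U(\eta_w\circ\phi)\qquad\text{for all }\phi .
\]
The dual of $\state(\CS(W))_1$ is thus the span of all $\eta_w$. The dual of $\stateP(\CS(W))_1$ is the span of those with $w$ projective. The algebra $\Lambda_g$ acts faithfully on the factors of $U$ belonging to $e_1,\dots,e_g$. This embeds $\N_g(W)$ in $\Hom(U\otimes W,U)$.

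Call a connected covector $w$ \emph{reduced} if its graph is the union of a bouquet whose loops have colors $V_1,\dots,V_n\in\catb$ and a link colored by one dimensional modules. Its coupon is a morphism $W\otimes\bigotimes V_i\to\bigotimes V_i$. By duality this is the same as a morphism $\tau:\mathcal E\to W^*$. Explicitly, $\tau(h)$ is the partial supertrace of the coupon composed with $h$.

Let $M$ be the manifold underlying a reduced covector $w$. Present $M\cup H$ by surgery on a link $L=L_1\cup\dots\cup L_s\subset S^3$ disjoint from $H$ and the graph, with meridians $\mu_j$. Draw $e_1,\dots,e_g$, the $n$ loops of $w$ and $L$ as the closure of a framed string link, placed above the two coupons. Let $B$ be the linking matrix of this string link, and put
\[
w^{\mathrm{av}}=\prod_{j=1}^s\Big(\frac1r\sum_{i=0}^{r-1}\A_{\mu_j}^i\Big)w .
\]

\begin{proposition}\label{prop:gauss}
If every $\omega(\mu_j)$ is non-generic, then
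\[
\eta_{w^{\mathrm{av}}}=c\cdot\Big(\Id\otimes\tau\otimes\int\Big)\Theta_B,\qquad\Theta_B\in\Lambda_g\otimes\Lambda_n\otimes\Lambda_s,
\]
for some scalar $c$. If $L$ is empty, then $c\neq0$.
\end{proposition}

\begin{proof}
Put $Q=V\otimes V^*\simeq P$. Attach $s$ fingers of color $V$ to $e_0$ and slide one over each $L_j$, so that (P1) applies. View each finger as a $Q$-colored edge. View $L_j$ and the parallel $V$-strand as one loop of color $V\otimes V'$, where $V'$ runs over the terms of the Kirby color. The finger meets this loop in the coupon
\[
V\otimes V^*\otimes V\otimes V'\longrightarrow V\otimes V'
\]
which contracts the two middle factors.

The curve $\mu_j$ encircles the whole loop. So averaging kills all terms except those with $K^2=1$ on $V\otimes V'$. In these terms $V'=V^*\otimes\xi$ with $\xi$ one dimensional. Split off $\xi$ as a separate knot. Each term now consists of a $\catb$-colored graph, the same for all terms, and a link colored by one dimensional modules. The link can be pulled away from the graph and contributes a non-zero scalar independent of $\phi$. The $\ve$-colored knots coming from $\Pi_1$ do not affect this scalar. If $L$ is empty, there is only one term.

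To evaluate the $\catb$-colored graph, cut $e_0$. A crossing of sign $\pm$, with an edge $e$ passing over an edge $e'$, is a super flip together with $\exp(\pm\kappa X_eY_{e'})$. Here subscripts indicate the edge on which a generator acts. These exponentials commute with each other. We may thus evaluate the graph in super vector spaces after inserting their product. In a string link, the signed number of crossings of strand $i$ over strand $j$ is $B_{ij}$. So the crossings which involve no finger contribute $\Theta_B$.

Insert a homogeneous $h\in\Lambda$ on the $j$th surgery loop and take the partial supertrace over that loop. The result is an invariant functional on the finger $Q$, of the same $\Z$-degree as $h$. The only invariant functionals on $Q\simeq P$ are the multiples of $\ev$, which has $\Z$-degree zero. Hence the result vanishes for $h=X,Y$. For $h=1$ it is $\qdim(V^*)\,\ev=0$. So it equals $c_0(\int h)\,\ev$ for a constant $c_0$.

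The map $\ev$ kills every $X$ or $Y$ inserted on the finger, and then cancels the coupon at its base. The loops of $w$ contribute $\tau$. What remains is the m-trace over $U$ of $(\Id\otimes\tau\otimes\int)\Theta_B$ composed with $\phi$.
\end{proof}

\begin{theorem}\label{thm:untwisted}
If $\omega$ is non-generic and $W\in\catb$, then
\[
\state(\CS(W))_1^*\simeq\N_g(W),\qquad\stateP(\CS(W))_1^*\simeq\NP_g(W).
\]
\end{theorem}

\begin{proof}
We first realize the elements $\eta(B,\tau)$ of Lemma \ref{lem:lower}. Embed $H$ in $S^3$ so that $e_1,\dots,e_g$ have linking matrix $B$, and let $M_B$ be the complement. Place in $M_B$ a bouquet with coupon $\tau$ and $g+1$ mutually unlinked $0$-framed loops of color $R$. The first $g$ loops are meridians of the handles, and the last is unlinked from everything. Non-generic degrees form a group, and each contains a one dimensional module. So by adding further meridians of the handles, colored by such modules, we can arrange that $l_i$ has class $\omega(l_i)$ for all $i$. This defines a covector $w(B,\tau)$ of $\CS(W)$. By Proposition \ref{prop:gauss} with $L$ empty, it gives a non-zero multiple of $\eta(B,\tau)$. It is projective when $R=P$. By Lemma \ref{lem:lower}, the two duals contain $\N_g(W)$ and $\NP_g(W)$, respectively.

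Next, let $w$ be projective. By (P4) and the proof of Lemma \ref{lem:bouquet}, we may assume that $w$ is a bouquet of the kind described there, in the handlebody complementary to the standard embedding of $H$. If its $i$th loop has a typical color, then $\A_{l_i}$ acts on $w$ by a scalar different from $1$, and $\eta_w=0$. Otherwise, after splitting off one dimensional factors, all its loops have color $P$. Proposition \ref{prop:gauss} shows that $\eta_w$ is a multiple of some $\eta(0,\tau)$ with $R=P$. This proves the second isomorphism.

Finally, let $w$ be any covector. Closed components contribute scalars, so we may assume that $w$ is connected. Gather its coupons, and a point of each closed edge, into a ball. This writes $w$ as a combination of bouquets with indecomposable colors. Those with a typical color are projective. The others become reduced when we split off one dimensional factors. So assume that $w$ is reduced, and choose $L$ as above.

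By Lemma \ref{lem:loops}, applying $2-\A_{\mu_j}-\A_{\mu_j}^{-1}$ to a covector produces a projective covector. If $\omega(\mu_j)$ is generic for some $j$, then $2-t-t^{-1}$ is invertible modulo $t^r-\chi(\omega(\mu_j))$. In this case $w$ is a combination of projective covectors. If no $\omega(\mu_j)$ is generic, we use that $2-t-t^{-1}$ divides $1-\frac1r\sum_{i=0}^{r-1}t^i$ modulo $t^r-1$. It shows that $w-w^{\mathrm{av}}$ is a combination of projective covectors. Moreover, $(\Id\otimes\Id\otimes\int)\Theta_B$ is $SL_2$-invariant. So $\eta_{w^{\mathrm{av}}}\in\N_g(W)$, by Proposition \ref{prop:gauss} and Lemma \ref{lem:upper}. In all cases $\eta_w\in\N_g(W)$.
\end{proof}

\subsection{Dimension formulae}\label{sec:dim}

\begin{theorem}\label{thm:main}
Let $W\in\cat_0$ and $k\in\Zt$. Put $W_k=(W\otimes\sigma(k))^\flat$ and $b_k=\sum_d\binom{2g-2}{g-1+d}a_d(W_k)$, with $b_k=0$ if $g=0$. If $\omega$ is generic, then $\dim\TQFT_k(\CS(W))=r^{2g}b_k$. Otherwise
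\[
\dim\TQFT_k(\CS(W))=(r^{2g}-1)b_k+\sum_d\binom{2g}{g+d}p_d(W_k)+\delta_{k,0}\sum_dc_{g,d}\,n_d(W_0).
\]
\end{theorem}

\begin{proof}
By (P4), Proposition \ref{prop:degree} and Lemma \ref{lem:bouquet}, the space $\TQFT_k(\CS(W))$ is isomorphic to $\state(\CS(W_0))$ if $k=0$ and to $\stateP(\CS(W_k))$ if $k\neq0$. Each twisted sector has dimension $b_k$, by Proposition \ref{prop:twisted}. The untwisted sector, when present, is given by Theorem \ref{thm:untwisted} and equation \eqref{eq:dimN}.
\end{proof}

Recall that for $d\in r\Z$, the degree $k(d)$ is defined by $\sigma(k(d))=\ve_d$.

\begin{corollary}\label{cor:unmarked}
Let $g\geq1$. Then $\TQFT(\CS)$ is supported in the degrees $k(d)$, $d\in r\Z$, and
\[
\dim\TQFT_{k(d)}(\CS)=
\begin{cases}
r^{2g}\binom{2g-2}{g-1+d}&\text{if $\omega$ is generic,}\\[3pt]
(r^{2g}-1)\binom{2g-2}{g-1+d}+\delta_{d,0}\,C_{g+1}&\text{otherwise.}
\end{cases}
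\]
\end{corollary}

\begin{proof}
Take $W=\unit$. Then $W_k=\ve_d$ if $k=k(d)$, and $W_k=0$ for all other $k$. All $p_d(W_k)$ vanish, $n_d(\unit)=\delta_{d,0}$, and $c_{g,0}=C_{g+1}$.
\end{proof}

The generic case recovers \cite[Theorem 4]{GY}.

\begin{example}\label{ex:points}
Let $r=1$ and $\omega=0$. For one point of color $P$ we find $\dim\TQFT_{k(d)}(\CS(P))=\binom{2g}{g+d}$. For one point colored by the non-projective Kac module $R_-\otimes\ve_b$, the state space is concentrated in degree zero. Its dimension is $c_{g,b}$ if $b\geq0$, and zero if $b<0$.
\end{example}

\section{Mapping class group actions}\label{sec:MCG}

Let $g\geq1$. Let $f$ be an orientation preserving diffeomorphism of $\Sigma$ which fixes $D$ pointwise and preserves $\omega$. Its mapping cylinder defines an automorphism $N_f$ of $\TQFT(\CS)$, and $f\mapsto N_f$ is a projective representation \cite{BCGP}, \cite[\S 3.3]{GY}. Since $N_f\A_\gamma=\A_{f(\gamma)}N_f$, the map $N_f$ sends the sector $\rho$ to the sector $f_*\rho=\rho\circ f_*^{-1}$.

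\subsection{The untwisted sector}

The representation $\Prim(\Sigma)$ of the symplectic group is irreducible and self-dual. It is spanned by the lines $\bigwedge^g\mathcal L$, where $\mathcal L\subset H_1(\Sigma;\C)$ is Lagrangian \cite[\S 17.2]{FH}.

\begin{theorem}\label{thm:MCGuntwisted}
If $\omega$ is non-generic, there is an isomorphism $\TQFT(\CS)_1\simeq\Prim(\Sigma)$ under which each $N_f$ is a scalar multiple of $\bigwedge^gf_*$.
\end{theorem}

\begin{proof}
We have $\NP_g(\unit)=0$. So the sector lies in degree zero, and its dual $\N_g(\unit)$ is spanned by the $\Theta_B$. For a symmetric matrix $B$, let $\mathcal L_B$ be the Lagrangian spanned by the vectors $l_i-\sum_jB_{ij}m_j$. The coefficients of $\Theta_B$, and those of $\bigwedge_i(l_i-\sum_jB_{ij}m_j)$, are the minors of $B$, up to signs and powers of $\kappa$ independent of $B$. So there is a linear isomorphism $\N_g(\unit)\simeq\Prim(\Sigma)$ which sends $\Theta_B$ to a generator of $\bigwedge^g\mathcal L_B$.

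For integral $B$, let $w_B$ be the covector $w(B,\Id)$ with $R=\unit$. The kernel of the surjection $H_1(\Sigma;\C)\to H_1(M_B;\C)$ is $\mathcal L_B$. The covector $w=w_B\circ N_f$ is the same manifold with a new boundary parametrization. It is reduced, all its curves have non-generic class, and its kernel is $f_*^{-1}\mathcal L_B$. Suppose that this Lagrangian is transverse to the span of the $m_i$, which is a non-empty Zariski open condition on $B$. Then gluing in $H$ gives a rational homology sphere. So in the linking matrix
\[
\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}
\]
of Proposition \ref{prop:gauss}, the block $B_{22}$ of the surgery link is invertible. Put $B'=B_{11}-B_{12}B_{22}^{-1}B_{21}$. In the homology of the manifold underlying $w$ we have $l=B_{11}m+B_{12}\mu$ and $B_{21}m+B_{22}\mu=0$. Hence $f_*^{-1}\mathcal L_B=\mathcal L_{B'}$. On the other hand, $\eta_w=\eta_{w^{\mathrm{av}}}$ because $\NP_g(\unit)=0$. Completing the square in Proposition \ref{prop:gauss} shows that $\eta_w$ is a multiple of $\Theta_{B'}$.

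Thus the endomorphism $\bigwedge^gf_*\circ N_f^*$ of $\Prim(\Sigma)$ preserves the line $\bigwedge^g\mathcal L$ for a Zariski dense set of Lagrangians $\mathcal L$. The Lagrangian Grassmannian is irreducible, so all the lines $\bigwedge^g\mathcal L$ lie in a single eigenspace. They span $\Prim(\Sigma)$, so the endomorphism is a scalar. Dualizing proves the theorem.
\end{proof}

\subsection{The twisted sectors}\label{sec:MCGtwisted}

Let $\rho\neq1$. Regard it as a character of $\pi_1(\Sigma)$, based in $D$, with loops composed from right to left. Let $H_\rho$ be the quotient of $(\ker\rho)^{\mathrm{ab}}\otimes\C$ by the relations $[\alpha\gamma\alpha^{-1}]=\rho(\alpha)[\gamma]$. The abelian group $\operatorname{im}\rho$ has vanishing homology with coefficients in a non-trivial character. So the five term exact sequence identifies $H_\rho$ with the homology $H_1(\Sigma;\C_\rho)$ of the rank one local system determined by $\rho$. In particular, $\dim H_\rho=2g-2$. By Poincar\'e duality, the intersection pairing
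\[
H_\rho\times H_{\rho^{-1}}\to\C,\qquad\gamma\cdot\gamma'=\sum_{z\in\gamma\cap\gamma'}\sgn(z)\,\rho(\gamma'_z-\gamma_z),
\]
is non-degenerate. Here $\gamma_z$ is the part of $\gamma$ from the base point to $z$.

\begin{theorem}\label{thm:MCGtwisted}
There are lines $\ell_\rho$ and isomorphisms
\[
\TQFT_{k(d)}(\CS)_\rho\simeq\textstyle\bigwedge^{g-1+d}H_\rho\otimes\ell_\rho,\qquad d\in r\Z,
\]
under which $N_f$ is the tensor product of $\bigwedge^{g-1+d}f_*$ with an isomorphism $\ell_\rho\to\ell_{f_*\rho}$ independent of $d$.
\end{theorem}

\begin{proof}
For $W_i\in\catb$, write $F(W_1,\dots,W_n)=\state(\CS(W_1,\dots,W_n))_\rho$. For all $d\in\Z$, put $F_d=F(\ve_d)$. By Proposition \ref{prop:twisted}, $F$ is exact in each variable and $\dim F_d=\binom{2g-2}{g-1+d}$. By Propositions \ref{prop:degree} and \ref{prop:twisted}, $F_d\simeq\TQFT_{k(d)}(\CS)_\rho$ for $d\in r\Z$, compatibly with $N_f$. We will construct a Clifford module structure on $\bigoplus_{d\in\Z}F_d$.

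Braids in $\Sigma\times[0,1]$ act on the spaces $F$, naturally in the colors. We only use the colors $\ve_d$ and $R_\pm$. Their twists are trivial, so framings play no role. A strand of color $\ve_d$ passes freely through the other strands. Pushing its point along a loop $\gamma$ acts by $\A_\gamma^d=\rho(\gamma)^d$.

Consider the exact sequences
\[
0\to\ve_{\pm1}\xrightarrow{\ \iota\ }R_\pm\xrightarrow{\ \pi\ }\unit\to0 .
\]
For $\gamma\in\ker\rho$, push the first point of $F(R_\pm,\ve_d)$ along $\gamma$. This acts trivially on the subspace $F_{d\pm1}$ and on the quotient $F_d$. It therefore has the form $1+\iota\,x^\pm_\gamma\,\pi$ for a unique map $x_\gamma^\pm:F_d\to F_{d\pm1}$. The map $x^\pm_\gamma$ is additive in $\gamma$, and $x^\pm_{\alpha\gamma\alpha^{-1}}=\rho(\alpha)^{\pm1}x^\pm_\gamma$. So $x^\pm$ extends linearly to $H_{\rho^{\pm1}}$. We claim that
\begin{equation}\label{eq:clifford}
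x^\pm_\gamma x^\pm_{\gamma'}+x^\pm_{\gamma'}x^\pm_\gamma=0,\qquad
x^+_\gamma x^-_{\gamma'}+x^-_{\gamma'}x^+_\gamma=\kappa'\,\gamma\cdot\gamma',
\end{equation}
where $\kappa'\in\{\kappa,-\kappa\}$ is a constant.

Let $R,R'\in\{R_+,R_-\}$, with corresponding maps $x,\iota,\pi$ and $x',\iota',\pi'$. On $F(R,R',\ve_d)$, let $u$ push the first point along $\gamma$ and let $u'$ push the second along $\gamma'$. Both $u-1$ and $u'-1$ have square zero and lower the three step filtration coming from $R\otimes R'$. Hence
\[
uu'u^{-1}u'^{-1}=1+(u-1)(u'-1)-(u'-1)(u-1).
\]
By naturality, $(u-1)(u'-1)=(\iota\otimes\iota')\,x_\gamma x'_{\gamma'}\,(\pi\otimes\pi')$. To compute the other product, exchange the first two points. This is the identity on $F(\unit,\unit,\ve_d)$, and gives a sign on the bottom step of the filtration, where both colors are odd. Therefore
\begin{equation}\label{eq:commutator}
uu'u^{-1}u'^{-1}=1+(\iota\otimes\iota')(x_\gamma x'_{\gamma'}+x'_{\gamma'}x_\gamma)(\pi\otimes\pi').
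\end{equation}

Now take $\gamma$ and $\gamma'$ transverse. The square $\gamma\times\gamma'$ meets the diagonal of $\Sigma\times\Sigma$ once for each $z\in\gamma\cap\gamma'$. So the commutator braid is a product, over these points, of conjugates of the full twist of the two strands. Up to an overall sign, the exponents are $\sgn(z)$. The conjugating braid moves the two points along $\gamma_z$ and $\gamma_z'$ and then returns them to $D$ together. The full twist acts on $R\otimes R'$ by $\exp(\kappa(X_1Y_2+X_2Y_1))$. This is the identity if $R=R'$. If $(R,R')=(R_+,R_-)$, it is $1\pm\kappa(\iota\otimes\iota')(\pi\otimes\pi')$, and conjugation multiplies the second term by $\rho(\gamma_z'-\gamma_z)$. Comparison with equation \eqref{eq:commutator} proves the relations \eqref{eq:clifford}.

Let $\ell_\rho=F_{1-g}$. This line is killed by $x^-$, since $F_{-g}=0$. Define
\[
\textstyle\bigwedge^nH_\rho\otimes\ell_\rho\to F_{1-g+n},\qquad
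h_1\wedge\dots\wedge h_n\otimes v\mapsto x^+_{h_1}\cdots x^+_{h_n}v .
\]
By \eqref{eq:clifford}, this map is well-defined, and the operators $x^-$ correspond to contractions with arbitrary elements of $H_\rho^*$. It is therefore injective, and bijective by comparison of dimensions. Finally, $N_f$ intertwines pushing along $\gamma$ with pushing along $f(\gamma)$. So $N_fx_\gamma^+=x^+_{f(\gamma)}N_f$, which gives the stated action.
\end{proof}

\begin{corollary}
Let $g\geq2$ and $\omega=0$. If $r=1$, the Torelli group acts on $\TQFT(\CS)$ by scalars. If $r\geq2$, the Dehn twist about every essential simple closed curve has infinite order in $PGL(\TQFT(\CS))$.
\end{corollary}

\begin{proof}
For $r=1$ there is only the untwisted sector. A non-separating twist acts on $\Prim(\Sigma)$ by a non-trivial unipotent map. If $\gamma$ is separating and $r\geq2$, choose $\rho$ with $\rho^r=1$ which is non-trivial on both sides of $\gamma$. The Mayer--Vietoris sequence shows that $\gamma$ is non-zero in $H_{\rho^{\pm1}}$. So the twist acts on $H_\rho$ by a non-trivial transvection, and on $\bigwedge^{g-1}H_\rho$ by a non-trivial unipotent map.
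\end{proof}

\section{Comparison with supergroup Chern--Simons theory}\label{sec:physics}

Geer and Young propose that the theories of level $1$ and of level $r\geq2$ are homological truncations of $\psl$ and $U(1\vert1)$ Chern--Simons theory, respectively \cite[\S 6]{GY}. Mikhaylov \cite{Mik} describes the second theory as a cyclic orbifold of the first. At a non-trivial flat connection, he obtains a fermionic Fock space as the state space of the first. The $r^{2g}$ sectors and the Clifford relations \eqref{eq:clifford} realize both features in every genus.

At the trivial connection, the physical state space contains the full exterior algebra of $H^1(\Sigma;\C)$. By Theorem \ref{thm:MCGuntwisted}, the TQFT retains only the primitive part of its middle degree. In genus one this is the whole middle degree, as observed in \cite[\S 6.1]{GY}. In general it has codimension $\binom{2g}{g-2}$ there. Example \ref{ex:points} shows that a single point of color $P$ restores the graded dimension of the full exterior algebra.

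\end{document}
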